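\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{question}[lemma]{Question}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Bl}{B\ell}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\title[Primary decomposition of doubly slice knots]
{Primary decomposition of doubly slice knots and the solvable filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

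\begin{abstract}
Uniqueness of primary decomposition in knot concordance predicts that two knots with coprime Alexander polynomials are slice whenever their connected sum is. We prove that if the sum is doubly slice, then both knots lie in every term of the Cochran--Orr--Teichner filtration. More generally, the homological version of double solvability splits along coprime polynomials at every level $h\ge1$. We obtain similar conclusions for homotopy ribbon sums of reversible knots. The proof constructs the required 4-manifolds directly, so it covers all obstructions to solvability at once.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

Levine decomposed the rational algebraic concordance group into summands indexed by irreducible factors of Alexander polynomials~\cite{Le69}. Cha formulated corresponding questions for knot concordance groups and their filtrations~\cite{Cha}, building on work of Cochran, Harvey and Leidy~\cite{CHL}. The uniqueness of such a decomposition would follow from an affirmative answer to the next question. Throughout, manifolds are topological and oriented, and embeddings are locally flat. Two polynomials are \emph{coprime} if they are so in $\Q[t^{\pm1}]$.

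\begin{question}[Splitting]\label{q:splitting}
Let $K$ and $J$ be knots in $S^3$ whose Alexander polynomials $\Delta_K$ and $\Delta_J$ are coprime. If $K\#J$ is slice, are $K$ and $J$ slice?
\end{question}

The existing evidence consists of splitting theorems for particular obstructions. There are such theorems for Casson--Gordon invariants by S.-G.~Kim~\cite{SGK}, for von Neumann $\rho$-invariants by S.-G.~Kim and T.~Kim~\cite{KK08,KK14}, and for correction terms by Bao~\cite{Bao}. S.-G.~Kim and T.~Kim also studied polynomial splitting for doubly slice knots, using correction terms~\cite{KK18}.

The known obstructions to topological concordance are organized by the solvable filtration
\[
\cdots\subset\cF_{n+1}\subset\cF_{n.5}\subset\cF_n\subset\cdots\subset\cF_0
\]
of Cochran, Orr and Teichner~\cite{COT}. A knot $K$ lies in $\cF_h$ if its zero surgery $M(K)$ bounds an \emph{$h$-solution}, a 4-manifold approximating a slice disk exterior (Definition~\ref{def:solution}). In this paper we split the solutions themselves. From suitable 4-manifolds for $K\#J$, we construct solutions of arbitrarily high level for $K$ and for~$J$.

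\subsection{Splitting for doubly slice knots}

A knot is \emph{doubly slice} if it is an equatorial cross section of an unknotted 2-sphere in~$S^4$.

\begin{theoremalpha}\label{thm:A}
Let $K_1,\dots,K_r$ be knots with pairwise coprime Alexander polynomials. If $K_1\#\cdots\#K_r$ is doubly slice, then each $K_i$ lies in $\bigcap_n\cF_n$.
\end{theoremalpha}

In particular, the Casson--Gordon obstructions of each $K_i$ vanish in all prime power covers~\cite[Section~9]{COT}, and so do its $L^2$-signature obstructions of every order. There is no condition on the summands other than coprimality. Their polynomials may agree modulo a prime, and their roots may satisfy multiplicative relations. Coprimality cannot be dropped, since $K\#{-K}$ is always doubly slice~\cite{Zee}.

Theorem~\ref{thm:A} follows from a statement about a single level. Put $\Lambda=\Z[t^{\pm1}]$. For $h\in\frac12\Z$ with $h\ge1$, call $K$ \emph{homologically doubly $h$-solvable} if it has $h$-solutions $W_+$ and $W_-$ such that
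\begin{equation}\label{eq:double}
H_1\bigl(W_+\cup_{M(K)}-W_-;\Lambda\bigr)=0.
\end{equation}
This is the homological form of T.~Kim's double solvability~\cite{TK}, in which the union is required to have infinite cyclic fundamental group.

\begin{theoremalpha}\label{thm:B}
Let $h\ge1$, and let $\Delta_K$ and $\Delta_J$ be coprime. If $K\#J$ is homologically doubly $h$-solvable, then so are $K$ and~$J$.
\end{theoremalpha}

\begin{proof}[Proof that Theorem~\ref{thm:B} implies Theorem~\ref{thm:A}]
Let $K=K_i$, and let $J$ be the sum of the other knots. The two halves of the unknotted sphere are slice disks for $K\#J$. Their exteriors are $h$-solutions for every $h$, and their union has fundamental group~$\Z$. So Theorem~\ref{thm:B} applies for all~$h$.
\end{proof}

\subsection{Splitting for homotopy ribbon knots}

When the summands are reversible, a single slice disk can be enough. Recall that a knot is \emph{homotopy ribbon} if it has a slice disk such that the knot group surjects onto the group of the disk exterior. Let $\cF^\Q_h\supset\cF_h$ be the filtration defined by the rational derived series, as in~\cite{CHL}.

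\begin{theoremalpha}\label{thm:C}
Suppose that $\Delta_K$ and $\Delta_J$ are coprime and that $K\#J$ is homotopy ribbon.
\begin{enumerate}
\item Suppose that $K$ and $J$ are connected sums of reversible knots, each having a square-free Alexander polynomial with at most five cyclotomic factors. Then $K$ and $J$ lie in $\bigcap_n\cF^\Q_n$.
\item Suppose that $K$ and $J$ are reversible, that $\Delta_K$ and $\Delta_J$ are square-free, and that each of their integral Alexander modules is the direct sum of its primary submodules. Then $K$ and $J$ lie in $\bigcap_n\cF_n$.
\end{enumerate}
\end{theoremalpha}

In (1) the summands may be repeated and mirrored, so $K$ and $J$ can be arbitrary linear combinations of such knots. The algebraic conditions in (2) hold, for instance, for block sums of the Seifert matrices $\left[\begin{smallmatrix}0&m+1\\m&0\end{smallmatrix}\right]$ of~\cite{Cha} with distinct $m\ge1$.

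These results fall short of answering Question~\ref{q:splitting}. We assume more than sliceness of the sum, and we conclude solvability at all levels rather than sliceness. Remark~\ref{rem:limit} explains where the extra hypotheses enter. The results also give no information on the smooth questions of~\cite{Cha} about topologically slice knots.

Theorems~\ref{thm:B} and~\ref{thm:C} are deduced from one construction, Theorem~\ref{thm:D}. It is stated in Section~\ref{sec:first} and proved by induction on the level in Sections~\ref{sec:first} and~\ref{sec:induction}. Section~\ref{sec:complementary} verifies its hypotheses in the two situations above.

\subsubsection*{Ingredients of the proof}
A solution for $K\#J$ turns a solution for $J$ into one for $K$, by gluing along the exterior of~$J$. If the two pieces kill complementary halves of the Alexander module of $J$, the commutator subgroup of the attached piece moves one step down the derived series. We repeat this, exchanging the roles of $K$ and $J$ each time. A shift of a coprime summand by one step is also used in~\cite[Section~3]{Cha}, there for a localized series and in order to compute a signature. The alternating infinite pattern is reminiscent of the Mazur swindle. To start the induction we use a duality argument close to that of Friedl and Teichner~\cite{FT}, and Shaneson's computation of $L_4(\Z[\Z])$~\cite{Sh}. The twists used for Theorem~\ref{thm:C} are those of Zeeman's twist spinning~\cite{Zee}.

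\section{The first step of the construction}\label{sec:first}

\subsection{Solutions and metabolizers}

Let $R$ be $\Z$ or $\Q$. For a group $G$, define
\[
G_R^{(0)}=G,\qquad G_R^{(n+1)}=\Ker\bigl\{G_R^{(n)}\to H_1(G_R^{(n)};R)\bigr\}.
\]
These are the derived and the rational derived series. Both are preserved by all homomorphisms.

A \emph{filling} for a knot $K$ is a compact connected spin 4-manifold $W$ with $\partial W=M(K)$ such that $H_1(M(K))\to H_1(W)$ is an isomorphism. By duality, $H_3(W)=0$ and $H_2(W)$ is free. Since $H_1(W)$ is torsion-free, the spin condition is equivalent to evenness of the intersection form.

Write $\pi=\pi_1(W)$. An \emph{$(n,R)$-surface} in $W$ is a based, generically immersed, closed connected oriented surface with trivial normal bundle whose fundamental group maps into $\pi_R^{(n)}$. Such surfaces have intersection numbers $\lambda_n$ and self-intersection numbers $\mu_n$ over $\Z[\pi/\pi_R^{(n)}]$.

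\begin{definition}\label{def:solution}
A filling $W$ is an \emph{$(n,R)$-solution} if $H_2(W)$ has a basis represented by $(n,R)$-surfaces $L_1,\dots,L_s,D_1,\dots,D_s$ with
\[
\lambda_n(L_i,L_j)=0,\qquad \mu_n(L_i)=0,\qquad \lambda_n(L_i,D_j)=\delta_{ij}.
\]
It is an \emph{$(n.5,R)$-solution} if, in addition, the $L_i$ are $(n+1,R)$-surfaces on which $\lambda_{n+1}$ and $\mu_{n+1}$ vanish.
\end{definition}

An $(h,\Z)$-solution is an $h$-solution in the sense of~\cite{COT}. It is also an $(h,\Q)$-solution. The knots having an $(h,\Q)$-solution form $\cF_h^\Q$. Note that the homological conditions are integral in both cases.

Denote the exterior of $K$ by $E(K)$, and let
\[
A(K)=H_1(E(K);\Lambda)=H_1(M(K);\Lambda).
\]
This module is annihilated by $\Delta_K$, has no $\Z$-torsion, and carries the nonsingular Blanchfield form $\Bl$~\cite{Le77}. A \emph{metabolizer} is a submodule $P$ with $P=P^\perp$. The values of $\Bl$ lie in $\Delta_K^{-1}\Lambda/\Lambda$, which embeds in $\Q(t)/\Q[t^{\pm1}]$ by Gauss's lemma. Therefore $P$ is a metabolizer if and only if $A(K)/P$ has no $\Z$-torsion and $P\otimes\Q$ is a metabolizer of the rational form.

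We say that a filling $W$ has \emph{type $P$ over $R$} if the map
\[
A(K)\otimes R\longrightarrow H_1(W;R[t^{\pm1}])
\]
is surjective with kernel $P\otimes R$. Type $P$ over $\Z$ implies type $P$ over~$\Q$.

We will use the decomposition $M(K\#J)=E(K)\cup E(J)$, in which the meridians are identified and the longitudes are identified with opposite orientations. It gives an orthogonal splitting $A(K\#J)=A(K)\oplus A(J)$.

\begin{theoremalpha}\label{thm:D}
Let $h\ge1$ and $R\in\{\Z,\Q\}$. Let $P_\pm\subset A(K)$ and $Q_\pm\subset A(J)$ be metabolizers such that
\begin{equation}\label{eq:complementary}
\begin{aligned}
A(K)\otimes R&=(P_+\otimes R)\oplus(P_-\otimes R),\\
A(J)\otimes R&=(Q_+\otimes R)\oplus(Q_-\otimes R).
\end{aligned}
\end{equation}
Suppose that, for each sign, $K\#J$ has an $h$-solution $X_\pm$ of type $P_\pm\oplus Q_\pm$ over~$\Z$. Then, for each sign, $K$ has an $(h,R)$-solution of type $P_\pm$ over $R$, and $J$ has an $(h,R)$-solution of type $Q_\pm$ over~$R$.
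\end{theoremalpha}

The proof uses the following operation. For fillings $X$ for $K\#J$ and $W$ for $J$, define
\begin{equation}\label{eq:glue}
X*W=X\cup_{E(J)}-W.
\end{equation}
Its boundary is the union of $E(K)$ and the surgery solid torus of $M(J)$. The latter kills the longitude, so the boundary is $M(K)$. Since $E(J)$ is a homology circle generated by the meridian, the Mayer--Vietoris sequence shows that $H_1(X*W)\cong\Z$ is generated by the meridian, and that
\begin{equation}\label{eq:H2}
H_2(X*W)=H_2(X)\oplus H_2(W).
\end{equation}
This splitting is orthogonal, so the intersection form is even. Thus $X*W$ is a filling for~$K$.

\subsection{Solutions of level one}

In this subsection, $(-)^*$ denotes the conjugate of $\Hom_\Lambda(-,\Lambda)$.

\begin{lemma}\label{lem:duality}
Let $Y$ be a filling for $K$ of type $P$ over $\Z$, where $P$ is any submodule, and put $M=M(K)$. Consider the boundary map and the map given by intersection,
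\[
\partial\colon H_2(Y,M;\Lambda)\to A(K),\qquad
e\colon H_2(Y,M;\Lambda)\to H_2(Y;\Lambda)^*.
\]
\begin{enumerate}
\item The module $H_2(Y;\Lambda)^*$ is free of rank $b_2(Y)$.
\item The image of $\partial$ is $P$, and $\partial(\Ker e)=P^\perp$.
\item If $A(K)/P$ has no $\Z$-torsion, then $e$ is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The dual of a finitely generated $\Lambda$-module is the kernel of a map between finitely generated free modules. It is projective because $\Lambda$ has global dimension two, and hence free~\cite{Sw}. With coefficients in $\Q(t)$, the groups $H_0(Y)$ and $H_1(Y)$ vanish, and so does $H_3(Y)\cong H^1(Y,M)$. The rank is therefore $\chi(Y)=b_2(Y)$.

(2) The first assertion is the exact sequence of the pair. We suppress conjugation in the rest of the proof. As $H_0(Y;\Lambda)=\Z$ has projective dimension one, the universal coefficient spectral sequence gives an exact sequence
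\begin{equation}\label{eq:UC}
0\to\Ext^1_\Lambda(A(K)/P,\Lambda)\to H^2(Y;\Lambda)\to H_2(Y;\Lambda)^*\to\Ext^2_\Lambda(A(K)/P,\Lambda).
\end{equation}
Under Poincar\'e duality the middle map is $e$, and $\partial$ becomes, up to sign, the restriction $H^2(Y;\Lambda)\to H^2(M;\Lambda)$. Since $H_2(M;\Lambda)$ is a torsion module, we have
\[
A(K)\cong H^2(M;\Lambda)\cong\Ext^1_\Lambda(A(K),\Lambda)\cong\Hom_\Lambda(A(K),\Q(t)/\Lambda),
\]
and this composition is the adjoint of~$\Bl$. By naturality, $\partial$ sends
\[
\Ker e=\Ext^1_\Lambda(A(K)/P,\Lambda)=\Hom_\Lambda(A(K)/P,\Q(t)/\Lambda)
\]
onto the set of homomorphisms vanishing on $P$, that is, onto~$P^\perp$.

(3) A finitely generated $\Lambda$-module without $\Z$-torsion has positive depth at every maximal ideal, since each maximal ideal contains a prime number. By the Auslander--Buchsbaum formula it has projective dimension at most one. So the last term of~\eqref{eq:UC} is zero.
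\end{proof}

\begin{lemma}\label{lem:one}
Let $Y$ be a filling for $K$ with signature zero. If $Y$ has type $P$ over $\Z$ for a metabolizer $P$, then $Y\#k(S^2\times S^2)$ is a $1$-solution for some $k\ge0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:duality}(2), $\partial$ and its restriction to $\Ker e$ have the same image. Hence $H_2(Y,M;\Lambda)$ is the sum of $\Ker e$ and the image of $H_2(Y;\Lambda)$. By Lemma~\ref{lem:duality}(3), it follows that the adjoint $H_2(Y;\Lambda)\to H_2(Y;\Lambda)^*$ of the intersection form is surjective. Let $F$ be the quotient of $H_2(Y;\Lambda)$ by the radical. Then the induced hermitian form on $F$ is nonsingular, and $F$ is free of rank $b_2(Y)$ by Lemma~\ref{lem:duality}(1).

Lift any basis of $F$ to $H_2(Y;\Lambda)$. The images of the lifts in $H_2(Y)$ are $b_2(Y)$ classes with unimodular intersection matrix, so they form a basis. Thus setting $t=1$ in the form on $F$ gives the ordinary intersection form of~$Y$.

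The square of an element of $F$ has the shape $a_0+\sum_{j>0}a_j(t^j+t^{-j})$. Its value at $t=1$ is even because $Y$ is spin, so $a_0$ is even. Hence the form has a quadratic refinement and defines an element of
\[
L_4(\Z[\Z])\cong L_4(\Z)\oplus L_3(\Z)\cong\Z.
\]
This group is detected by the signature at $t=1$~\cite{Sh}. So the form becomes hyperbolic after adding $k$ hyperbolic planes, for some~$k$.

Replace $Y$ by $Y\#k(S^2\times S^2)$, and lift a hyperbolic basis of the new $F$ to $H_2(Y;\Lambda)$. Represent the lifts by connected surfaces in the infinite cyclic cover, and project these to immersed surfaces $L_i$ and $D_i$ in~$Y$. Their normal Euler numbers are even, so we can make them zero by adding local kinks. The result is a collection of $(1,\Z)$-surfaces representing a basis of $H_2(Y)$, with $\lambda_1(L_i,L_j)=0$ and $\lambda_1(L_i,D_j)=\delta_{ij}$. Finally, $\mu_1(L_i)+\overline{\mu_1(L_i)}=\lambda_1(L_i,L_i)=0$. As the covering group $\Z$ has no element of order two, this gives $\mu_1(L_i)=0$.
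\end{proof}

\begin{proposition}\label{prop:base}
Let $P\subset A(K)$ and $Q\subset A(J)$ be metabolizers. If $K\#J$ has a $1$-solution $X$ of type $P\oplus Q$ over $\Z$, then $K$ has a $1$-solution of type $P$ over~$\Z$.
\end{proposition}

\begin{proof}
The knot $J$ is algebraically slice, so its Arf invariant vanishes. Hence $M(J)\to S^1$ is trivial in $\Omega_3^{\mathrm{Spin}}(S^1)\cong\Z/2$; see~\cite[Section~8]{COT}. Surgery on circles in a null-bordism gives a filling $V$ for $J$ with $\pi_1(V)=\Z$. Its intersection form is even and unimodular, so its signature is divisible by~$8$. Taking connected sums with Freedman's $E_8$-manifold or its reverse~\cite{FQ}, we make the signature zero.

Let $Y=X*V$. It has signature zero by~\eqref{eq:H2}. Since $H_1(V;\Lambda)=0$, the Mayer--Vietoris sequence identifies $H_1(Y;\Lambda)$ with the cokernel of
\[
A(J)\longrightarrow H_1(X;\Lambda)=A(K)/P\oplus A(J)/Q,
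\]
which is $A(K)/P$. So $Y$ has type $P$ over $\Z$. Connected sum with $S^2\times S^2$ does not change the type, and Lemma~\ref{lem:one} completes the proof.
\end{proof}

\section{Raising the level by alternating gluings}\label{sec:induction}

The next proposition is the inductive step. The attached solution gains one level because its entire Alexander module dies in the union.

\begin{proposition}\label{prop:step}
Assume the hypotheses of Theorem~\ref{thm:D}, and let $k\in\frac12\Z$ with $k\ge1$. Suppose that $W$ is a $(k,R)$-solution for $J$ of type $Q_-$ over~$R$. Then $X_+*W$ is a $(\min\{h,k+1\},R)$-solution for $K$ of type $P_+$ over~$R$.
\end{proposition}

\begin{proof}
Put $Y=X_+*W$, $G=\pi_1(Y)$ and $H=\pi_1(W)$. The infinite cyclic covers of $E(J)$, $X_+$ and $W$ are connected. So the Mayer--Vietoris sequence with coefficients in $R[t^{\pm1}]$ ends with
\[
A(J)\otimes R\xrightarrow{\ j\ }
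\bigl(A(K)/P_+\oplus A(J)/Q_+\oplus A(J)/Q_-\bigr)\otimes R
\to H_1(Y;R[t^{\pm1}])\to0.
\]
The first two summands in the middle come from $X_+$, and the third comes from~$W$. The map $j$ is given by $j(x)=(0,[x],-[x])$. By~\eqref{eq:complementary}, its image is exactly the sum of the second and third summands. This has two consequences. First, $Y$ has type $P_+$ over~$R$. Second, the map
\begin{equation}\label{eq:zero}
H_1(W;R[t^{\pm1}])\longrightarrow H_1(Y;R[t^{\pm1}])
\end{equation}
is zero.

Both $H$ and $G$ have abelianization $\Z$, so~\eqref{eq:zero} is the map $H_1(H_R^{(1)};R)\to H_1(G_R^{(1)};R)$. Its vanishing means that $H_R^{(1)}$ maps into $G_R^{(2)}$. Apply the functoriality of the series to this homomorphism $H_R^{(1)}\to G_R^{(2)}$. We find that $H_R^{(n)}$ maps into $G_R^{(n+1)}$ for all $n\ge1$. Thus the inclusion induces homomorphisms
\begin{equation}\label{eq:shift}
H/H_R^{(n)}\longrightarrow G/G_R^{(n+1)}\qquad(n\ge1).
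\end{equation}

Place the basepoint in $E(J)$. By~\eqref{eq:shift}, for $n\ge1$ an $(n,R)$-surface in $-W$ is an $(n+1,R)$-surface in~$Y$. The numbers $\lambda_{n+1}$ and $\mu_{n+1}$ of such surfaces in $Y$ count the same double points as $\lambda_n$ and $\mu_n$ do in $-W$, with the group elements mapped by~\eqref{eq:shift}. Reverse the orientations of the dual surfaces $D_i$ in $W$ to allow for the sign in~\eqref{eq:glue}. Then the surfaces of the solution $W$ satisfy the conditions of Definition~\ref{def:solution} in $Y$ at level $k+1$. When $k=n.5$, this uses~\eqref{eq:shift} for both $n$ and $n+1$.

In the same way, the maps $\pi_1(X_+)/\pi_1(X_+)_\Z^{(n)}\to G/G_R^{(n)}$ show that the surfaces of $X_+$ satisfy these conditions in $Y$ at level~$h$. The two collections are disjoint, and together they represent a basis of $H_2(Y)$ by~\eqref{eq:H2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
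For $1\le k\le h$, let $S(k)$ be the assertion that $K$ has $(k,R)$-solutions of types $P_+$ and $P_-$ over $R$, and that $J$ has $(k,R)$-solutions of types $Q_+$ and $Q_-$ over~$R$.

The hypotheses are unchanged if we exchange the two knots or the two signs. Each $X_\pm$ is a $1$-solution, so four applications of Proposition~\ref{prop:base} give~$S(1)$. Four applications of Proposition~\ref{prop:step} show that $S(k)$ implies $S(\min\{h,k+1\})$. After finitely many steps we obtain~$S(h)$.
\end{proof}

\begin{remark}\label{rem:limit}
An arbitrary slice disk exterior $X$ for $K\#J$ presents two difficulties for this induction. It supplies only one metabolizer $Q$ of $A(J)$, and if both pieces kill $Q$ then $A(J)/Q$ survives in their union. Also, $H_1(X;\Lambda)$ need not be generated by the boundary, and the extra homology survives all later gluings. In either case the map~\eqref{eq:zero} can be nonzero. The second phenomenon also limits twisted Alexander polynomial obstructions; see~\cite{Br}.
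\end{remark}

\section{Producing complementary metabolizers}\label{sec:complementary}

Coprimality is used only through the following standard observation.

\begin{lemma}\label{lem:split}
If $\Delta_K$ and $\Delta_J$ are coprime, every metabolizer of $A(K)\oplus A(J)$ has the form $P\oplus Q$ for metabolizers $P\subset A(K)$ and $Q\subset A(J)$.
\end{lemma}

\begin{proof}
Choose $a,b\in\Lambda$ such that $a\Delta_K+b\Delta_J$ is a nonzero integer~$c$. Let $N$ be a metabolizer, and let $(x,y)\in N$. Then $(cx,0)=b\Delta_J\cdot(x,y)$ lies in~$N$. The quotient by $N$ has no $\Z$-torsion, so $(x,0)\in N$. Hence $N=P\oplus Q$ for submodules $P$ and $Q$. These are metabolizers because $N^\perp=P^\perp\oplus Q^\perp$.
\end{proof}

\subsection{Double solutions}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $X_\pm$ be $h$-solutions for $K\#J$ whose union has trivial Alexander module, and write $A=A(K\#J)$. By the Mayer--Vietoris sequence,
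\begin{equation}\label{eq:iso}
A\longrightarrow H_1(X_+;\Lambda)\oplus H_1(X_-;\Lambda)
\end{equation}
is surjective. Let $N_\pm$ be the kernel of $A\to H_1(X_\pm;\Lambda)$. Since $h\ge1$, the submodule $N_\pm\otimes\Q$ is a metabolizer of the rational Blanchfield form~\cite[Theorem~4.4]{COT}, and so it has half the dimension of $A\otimes\Q$. Thus~\eqref{eq:iso} is rationally an isomorphism. As $A$ has no $\Z$-torsion, \eqref{eq:iso} is an isomorphism. It follows that $A=N_+\oplus N_-$. In particular $A/N_\pm$ has no $\Z$-torsion, so $N_\pm$ is a metabolizer.

By Lemma~\ref{lem:split}, $N_\pm=P_\pm\oplus Q_\pm$, and~\eqref{eq:complementary} holds with $R=\Z$. Theorem~\ref{thm:D} gives $h$-solutions $W_\pm$ for $K$ of type $P_\pm$ over~$\Z$. The Alexander module of their union is the cokernel of $A(K)\to A(K)/P_+\oplus A(K)/P_-$, which is zero. So~\eqref{eq:double} holds. The same argument applies to~$J$.
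\end{proof}

\subsection{Reversing and twisting a slice disk}

Let $X$ be the exterior of a homotopy ribbon disk for $K\#J$. The map from $A=A(K\#J)$ to $H_1(X;\Lambda)$ is surjective; let $N$ be its kernel. Since $b_2(X)=0$, parts (1) and (2) of Lemma~\ref{lem:duality} show that $e=0$ and $N=N^\perp$.

Write $K\#J=K_1\#\cdots\#K_r$ with each $K_i$ reversible. Then
\[
M(K\#J)=(\Sigma\times S^1)\cup E(K_1)\cup\cdots\cup E(K_r),
\]
where $\Sigma$ is a sphere with $r$ holes, the circle factor is the meridian, and the components of $\partial\Sigma$ are the longitudes. Take a reflection of $\Sigma$ preserving each hole, and form its product with a reflection of~$S^1$. This map inverts the meridian and the longitude of each boundary torus. By reversibility it extends over each~$E(K_i)$. We obtain an orientation preserving homeomorphism of $M(K\#J)$. A lift to the infinite cyclic cover induces an additive automorphism $\rho$ of $A$ which preserves each $A(K_i)$ and satisfies $\rho(tx)=t^{-1}\rho(x)$.

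A Dehn twist along $\partial E(K_i)$ in the meridian direction has a lift which acts by $t$ on $A(K_i)$ and by the identity on the other summands. So for each $k=(k_1,\dots,k_r)\in\Z^r$, the automorphism
\[
\rho_k=(t^{k_1}\oplus\cdots\oplus t^{k_r})\circ\rho
\]
is induced by an orientation preserving homeomorphism. Changing the boundary identification of $X$ by this homeomorphism gives a filling $X_k$ of type $\rho_k(N)$ over $\Z$. It has $H_2(X_k)=0$, so $\rho_k(N)$ is a metabolizer and $X_k$ is an $h$-solution for all~$h$.

\begin{lemma}\label{lem:transverse}
Suppose that each $\Delta_{K_i}$ is square-free and has at most five cyclotomic factors. Then there is $k\in\Z^r$ such that $N\otimes\Q$ and $\rho_k(N)\otimes\Q$ are complementary in $A\otimes\Q$.
\end{lemma}

\begin{proof}
We use a scalar form in the manner of Trotter~\cite{Tr}. For $f\in\Q(t)$, let $\theta(f)$ be the difference between the constant terms of its Laurent expansions at $0$ and at~$\infty$. Then $\theta(t^jf)=0$ for all $j$ if and only if $f\in\Q[t^{\pm1}]$. Hence $\omega=\theta\circ\Bl$ is a nonsingular bilinear form on $A\otimes\Q$, it is invariant under $t$, and a submodule has the same orthogonal complement for $\omega$ as for~$\Bl$.

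Extend scalars to $\C$. The action of $t$ is diagonalizable since each $\Delta_{K_i}$ is square-free. Let $A_\beta$ and $N_\beta$ be the $\beta$-eigenspaces in $A\otimes\C$ and $N\otimes\C$. The space $A_\beta$ has a basis consisting of one vector $v_i\in A(K_i)\otimes\C$ for each $i$ with $\Delta_{K_i}(\beta)=0$. The form $\omega$ pairs $A_\beta$ perfectly with $A_{\beta^{-1}}$, and $N_{\beta^{-1}}$ is the annihilator of~$N_\beta$.

Define $b_k(x,y)=\omega(x,\rho_k^{-1}y)$ for $x,y\in A_\beta$. Distinct summands $A(K_i)$ are orthogonal, so
\[
b_k(v_i,v_j)=\delta_{ij}\,c_i\,\beta^{-k_i},
\]
where the $c_i$ are nonzero and independent of~$k$. The $\beta$-eigenspace of $\rho_k(N)\otimes\C$ is $\rho_k(N_{\beta^{-1}})$, which is the orthogonal complement of $N_\beta$ for~$b_k$. It is therefore complementary to $N_\beta$ exactly when $b_k$ is nonsingular on~$N_\beta$.

Express a basis of $N_\beta$ in terms of the $v_i$, and let $m_S$ be the maximal minors of the resulting matrix. By the Cauchy--Binet formula, the determinant of $b_k$ on $N_\beta$ is the value at $z_i=\beta^{-k_i}$ of
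\[
F_\beta(z_1,\dots,z_r)=\sum_S m_S^2\prod_{i\in S}c_iz_i.
\]
This polynomial is nonzero and has degree at most one in each variable. (If $N_\beta=0$, it is the constant~$1$.)

We now choose the $k_i$ in order. Let $p$ be an irreducible factor of $\Delta_K\Delta_J$ and $\beta$ a root of~$p$. Call $(k_1,\dots,k_j)$ \emph{admissible for $p$} if it extends to some $k$ for which the $p$-primary parts of $N\otimes\Q$ and $\rho_k(N)\otimes\Q$ are complementary. By Galois conjugation, complementarity of these parts can be tested on the single eigenspace~$A_\beta$. We have $\beta\ne1$, and a nonzero polynomial of degree at most one in each variable cannot vanish on a product of two-element sets. So admissibility means that $F_\beta$ remains a nonzero polynomial after the first $j$ substitutions. In particular the empty sequence is admissible for all~$p$.

Suppose that $(k_1,\dots,k_{j-1})$ is admissible for all~$p$. If $p$ does not divide $\Delta_{K_j}$, then $F_\beta$ does not involve $z_j$, and $p$ imposes no condition on~$k_j$. Otherwise at most one value of $z_j$ is excluded. This rules out at most one integer $k_j$ if $p$ is not cyclotomic, and at most one residue class modulo $d$ if $p$ is the $d$th cyclotomic polynomial. In the latter case $p(1)=\pm1$, which forces $d\ge6$. The excluded integers thus have density at most $5/6$, and we can choose $k_j$ admissible for all~$p$.
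\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
(1) Let $K_1,\dots,K_r$ be the given reversible summands of $K$ and $J$, and take $k$ from Lemma~\ref{lem:transverse}. By Lemma~\ref{lem:split}, we can write $N=P_+\oplus Q_+$ and $\rho_k(N)=P_-\oplus Q_-$. Then~\eqref{eq:complementary} holds with $R=\Q$. Apply Theorem~\ref{thm:D} to $X_+=X$ and $X_-=X_k$ for each~$h$.

(2) Take $K_1=K$, $K_2=J$ and $k=0$. By hypothesis $A$ is the direct sum of its primary submodules $A_p$, and each $A_p\otimes\Q$ is simple, since $\Delta_K\Delta_J$ is square-free. These simple modules are pairwise non-isomorphic, so $N\otimes\Q$ is the sum of some of them. As $A/N$ has no $\Z$-torsion, $N$ is the sum of the corresponding~$A_p$.

Write $p^*(t)=p(t^{-1})$. The Blanchfield form pairs $A_p$ nonsingularly with $A_{p^*}$, and trivially with the other primary submodules. So the equality $N=N^\perp$ says that $A_p\subset N$ if and only if $A_{p^*}\not\subset N$. Since $\rho$ exchanges $A_p$ and $A_{p^*}$, we get $A=N\oplus\rho(N)$. Lemma~\ref{lem:split} and Theorem~\ref{thm:D} now apply with $R=\Z$, for each~$h$.
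\end{proof}

\begin{thebibliography}{99}

\bibitem{Bao} Y.~Bao, \emph{Polynomial splittings of Ozsv\'ath and Szab\'o's $d$-invariant}, Topology Proc. \textbf{46} (2015).

\bibitem{Br} V.~Brejevs, \emph{A stable twisted Alexander polynomial obstruction to sliceness}, arXiv:2612.45477.

\bibitem{Cha} J.~C. Cha, \emph{Primary decomposition in the smooth concordance group of topologically slice knots}, Forum Math. Sigma \textbf{9} (2021).

\bibitem{CHL} T.~D. Cochran, S.~Harvey and C.~Leidy, \emph{Primary decomposition and the fractal nature of knot concordance}, Math. Ann. \textbf{351} (2011), 443--508.

\bibitem{COT} T.~D. Cochran, K.~E. Orr and P.~Teichner, \emph{Knot concordance, Whitney towers and $L^2$-signatures}, Ann. of Math. (2) \textbf{157} (2003), 433--519.

\bibitem{FQ} M.~H. Freedman and F.~Quinn, \emph{Topology of 4-manifolds}, Princeton University Press, 1990.

\bibitem{FT} S.~Friedl and P.~Teichner, \emph{New topologically slice knots}, Geom. Topol. \textbf{9} (2005), 2129--2158.

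\bibitem{SGK} S.-G. Kim, \emph{Polynomial splittings of Casson--Gordon invariants}, Math. Proc. Cambridge Philos. Soc. \textbf{138} (2005), 59--78.

\bibitem{KK08} S.-G. Kim and T.~Kim, \emph{Polynomial splittings of metabelian von Neumann rho-invariants of knots}, Proc. Amer. Math. Soc. \textbf{136} (2008), 4079--4087.

\bibitem{KK14} S.-G. Kim and T.~Kim, \emph{Splittings of von Neumann rho-invariants of knots}, J. Lond. Math. Soc. (2) \textbf{89} (2014), 797--816.

\bibitem{KK18} S.-G. Kim and T.~Kim, \emph{Polynomial splittings of correction terms and doubly slice knots}, J. Knot Theory Ramifications \textbf{27} (2018).

\bibitem{TK} T.~Kim, \emph{New obstructions to doubly slicing knots}, Topology \textbf{45} (2006), 543--566.

\bibitem{Le69} J.~Levine, \emph{Invariants of knot cobordism}, Invent. Math. \textbf{8} (1969), 98--110.

\bibitem{Le77} J.~Levine, \emph{Knot modules. I}, Trans. Amer. Math. Soc. \textbf{229} (1977), 1--50.

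\bibitem{Sh} J.~L. Shaneson, \emph{Wall's surgery obstruction groups for $G\times\Z$}, Ann. of Math. (2) \textbf{90} (1969), 296--334.

\bibitem{Sw} R.~G. Swan, \emph{Projective modules over Laurent polynomial rings}, Trans. Amer. Math. Soc. \textbf{237} (1978), 111--120.

\bibitem{Tr} H.~F. Trotter, \emph{On $S$-equivalence of Seifert matrices}, Invent. Math. \textbf{20} (1973), 173--207.

\bibitem{Zee} E.~C. Zeeman, \emph{Twisting spun knots}, Trans. Amer. Math. Soc. \textbf{115} (1965), 471--495.

\end{thebibliography}

\end{document}
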